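\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\FOL}{\mathrm{FO}(\mathrm{LFP}^2)}
\newcommand{\lfp}{\mathrm{lfp}}
\newcommand{\Reach}{\mathrm{Reach}}
\newcommand{\Path}{\mathrm{Path}}
\newcommand{\push}{\mathrm{push}}
\newcommand{\pop}{\mathrm{pop}}
\newcommand{\clone}{\mathrm{clone}}
\newcommand{\collapse}{\mathrm{collapse}}
\newcommand{\node}{\mathrm{node}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\dir}{\mathrm{dir}}
\newcommand{\sm}{\mathrm{sum}}
\newcommand{\cl}{\mathsf{c}}
\newcommand{\po}{\mathsf{p}}
\newcommand{\sem}[1]{[\![#1]\!]}
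\newcommand{\dia}[1]{\langle #1\rangle}

\begin{document}

\title[Two-Variable Fixed Points on 2-CPG]{Two-Variable Fixed Points on Collapsible Pushdown Graphs of Level 2 are Tree-Automatic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{tree-automatic structures, collapsible pushdown graphs, fixed-point logic, two-variable logic, parity games, decidability}

\begin{abstract}
We show that collapsible pushdown graphs of level $2$ stay tree-automatic when they are expanded by relations defined with two-variable least fixed points. The fixed points may use counting quantifiers, may depend on any number of configurations, and may be nested with first-order quantification. They are evaluated on the $\varepsilon$-contraction together with its regular reachability predicates. This extends Kartzow's theorem on regular reachability. Neither of the two numbers can be raised. The statement fails for three variables, and there is a pushdown graph of level $3$, with neither collapse nor $\varepsilon$-transitions, that is not tree-automatic.
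\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Higher-order pushdown systems work with stacks of stacks. Their $\varepsilon$-contracted configuration graphs make up the Caucal hierarchy and have decidable monadic second-order theories \cite{Cau02,CW03}. Hague et al.\ \cite{HMOS08} added the collapse operation in order to capture all recursion schemes. The modal $\mu$-calculus remains decidable on the resulting graphs, but a half-grid is definable already at level $2$, so monadic second-order logic becomes undecidable.

Kartzow \cite{Kar13} proved that the graphs of level $2$ are nevertheless tree-automatic, also after $\varepsilon$-contraction and expansion by regular reachability relations. Hence their first-order theories are decidable. By the results of Broadbent et al.\ \cite{BCOS10} one may further add the \emph{unary} predicates defined by $\mu$-calculus formulas, and one may use Ramsey quantifiers \cite{Kar11}. Later work has mapped out the higher levels. Broadbent \cite{Bro12a} showed that first-order logic is undecidable from level $3$ on. He also described level $2$ by prefix rewriting on nested words, and proved decidability for non-contracted graphs of level $3$ without links of level $3$ \cite{Bro12b}. Parys \cite{Par14} showed that existential sentences are decidable at level $3$.

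At level $2$, these results admit recursion in two forms: one may follow a directed path between two configurations, or evaluate a fixed $\mu$-calculus formula at one configuration. They do not provide relations such as ``every path from $x$ to $y$ passes through $z$'', ``a player can force the game from $x$ to $y$'', or ``$x$ and $y$ are connected in the undirected graph without $z$''. In this paper we show that all such relations are tree-automatic. More generally, this holds for every fixed-point definition that works with two variables at a time.

\subsection{Main Result}

We write $\FOL$ for first-order logic extended by least fixed points whose bodies quantify, possibly with counting, over two \emph{active} variables. Any number of other variables may occur as parameters and may be quantified further out. Definition~\ref{def:logic} gives the details.

\begin{thm}\label{thm:main}
Let $\mathfrak G$ be the configuration graph of a collapsible pushdown system of level $2$, and let $\mathfrak M$ be an expansion of its $\varepsilon$-contraction $\mathfrak G/\varepsilon$ by finitely many regular reachability relations. Every expansion of $\mathfrak M$ by finitely many $\FOL$-definable relations is tree-automatic.
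\end{thm}

Kartzow's theorem is the case without fixed points, and our proof does not rely on it. The logic contains the $\mu$-calculus with backward modalities, graded modalities, Boolean combinations of edge relations and nominals, where the nominals can be quantified. All our constructions are effective, which gives the following.

\begin{cor}
The following problem is decidable.\\
\emph{Input:} a collapsible pushdown system of level $2$, finite automata for languages $L_1,\dots,L_n$, and an $\FOL$-sentence $\varphi$.\\
\emph{Question:} does $(\mathfrak G/\varepsilon,\Reach_{L_1},\dots,\Reach_{L_n})$ satisfy $\varphi$?
\end{cor}

One would like to have Theorem~\ref{thm:main} for more variables, or at least its basic form for higher levels. Both extensions are false.

\begin{thm}\label{thm:three}
There is a collapsible pushdown graph of level $2$ without $\varepsilon$-transitions whose expansion by a set definable in three-variable monadic least fixed-point logic has an undecidable first-order theory. In particular, this expansion is not tree-automatic.
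\end{thm}

\begin{thm}\label{thm:levelthree}
There is a pushdown system of level $3$, without collapse and without $\varepsilon$-transitions, whose configuration graph is not tree-automatic.
\end{thm}

Theorem~\ref{thm:three} only counts the variables in the known half-grid argument \cite{HMOS08,Kar11}. Theorem~\ref{thm:levelthree} needs a new argument. The known counterexamples at level $3$ use collapse \cite{Bro12a} or $\varepsilon$-contraction, the latter to build the ordinal $\omega^{\omega^\omega}$ \cite{BC10,Del04}. Our graph uses neither, and its monadic second-order theory is decidable. It lies in the decidable class of \cite{Bro12b}, so that class is not tree-automatic.

\subsection{Outline of the Paper}

Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:main} we encode configurations as trees and reduce Theorem~\ref{thm:main} to a proposition on graded modal formulas. That section also proves Theorems~\ref{thm:three} and~\ref{thm:levelthree}. The proof of the proposition takes up the next two sections. Section~\ref{sec:games} shows that a fixed-point calculus which moves along the prefix order of nested words defines only automatic relations. Section~\ref{sec:modal} translates the modal formulas into this calculus. Section~\ref{sec:conclusion} concludes.

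\section{Preliminaries and Basic Definitions}\label{sec:prelim}

\subsection{Logics}

We consider structures $\mathfrak M=(M,R_1,\dots,R_n)$ with binary relations. FO and MSO stand for first-order and monadic second-order logic. For $1\le k\le\omega$, the quantifier $\exists^{\ge k}$ asks for at least $k$ witnesses.

\begin{defi}\label{def:logic}
We define the \emph{formulas} and \emph{clauses} of $\FOL$ by simultaneous induction. Formulas are built by Boolean connectives and first-order quantifiers from atomic formulas and from clauses without free relation variables.

A clause has two distinct \emph{active} variables, say $x$ and $y$. All other variables are \emph{passive}. The clause is built from
\begin{enumerate}
\item the atoms $R_i(x,y)$, $R_i(y,x)$ and $x=y$,
\item atoms $X(v)$ and $X(v,v')$, where $X$ is a relation variable and $v,v'\in\{x,y\}$, and
\item formulas in which at most one of $x,y$ is free,
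\end{enumerate}
by Boolean connectives, the quantifiers $\exists^{\ge k}x$ and $\exists^{\ge k}y$, and least fixed points $[\lfp_{X,\bar v}\,\psi](\bar v')$. Here $\bar v$ is $x$, $y$ or $(x,y)$, the tuple $\bar v'$ consists of active variables, $X$ occurs only positively in $\psi$, and every active variable that is free in $\psi$ occurs in $\bar v$. The semantics is the usual one.
\end{defi}

Different clauses may have different active variables. A variable that is passive in one clause may be active in a surrounding one.

\begin{exa}
The clause
\[
[\lfp_{X,x}\; x\ne z_2\wedge(x=z_1\vee\exists y\,(R(x,y)\wedge X(y)))](x)
\]
says that $x$ reaches $z_1$ while avoiding $z_2$. With $R(x,y)\vee R(y,x)$ in place of $R(x,y)$, it expresses undirected connectivity after the deletion of $z_2$. Universal quantifiers and alternating fixed points give the winning regions of parity games whose arenas and priorities are definable from $z_1,z_2,\dots$ by unary conditions.
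\end{exa}

The last condition in Definition~\ref{def:logic} is essential. Without it, two variables have the power of full monadic least fixed-point logic \cite{GKS05}.

We use the Beki\'c principle freely \cite{AN01}: the least solution of a monotone system of equations can be found by eliminating the unknowns one at a time, in any order. In particular, simultaneous fixed points can be written as nested ones.

\subsection{Words and Trees}

The empty word is $\lambda$, the prefix order is $\le$, and $u\sqcap v$ is the longest common prefix of $u$ and $v$. A \emph{tree} is a labelling of a finite, nonempty, prefix-closed subset of $\{0,1\}^*$. In the lexicographic order, a node precedes its descendants and $0$ precedes $1$. The convolution $t\otimes t'$ is defined on the union of the two domains and carries the pairs of labels, with $\Box$ for a missing label.

A \emph{nested alphabet} $B$ is a finite set divided into \emph{calls}, \emph{returns} and \emph{neutral} letters. The set $W(B)$ of \emph{nested words} consists of the words in which no prefix has more returns than calls. Each return is \emph{matched} with the last call before it that is still unmatched. The unmatched calls of a word are \emph{pending}.

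\subsection{Collapsible Pushdown Graphs}

We use the model of \cite{Kar13}. Let $\Sigma$ be a finite alphabet with a bottom symbol $\bot$. A \emph{letter} is either a symbol $\sigma\in\Sigma$, said to have level $1$, or a triple $(\sigma,2,k)$ with symbol $\sigma$, level $2$ and \emph{link} $k\in\N$. The following partial operations act on sequences $s=w_1:\dots:w_n$ of nonempty words of letters.
\begin{itemize}
\item For $\sigma\ne\bot$, $\push_{\sigma,1}$ appends $\sigma$ to $w_n$, and $\push_{\sigma,2}$ appends $(\sigma,2,n-1)$.
\item $\clone_2$ yields $w_1:\dots:w_n:w_n$.
\item $\pop_1$ removes the last letter of $w_n$ if $|w_n|>1$, and $\pop_2$ removes $w_n$ if $n>1$.
\item If $w_n$ ends in $(\sigma,2,k)$, then $\collapse$ yields $w_1:\dots:w_k$, provided that $k>0$. If $w_n$ ends in a letter of level $1$, then $\collapse$ acts as $\pop_1$.
\end{itemize}
The \emph{stacks} are the sequences generated by these operations from the initial stack $\bot_2$, whose only word is $\bot$.

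A \emph{collapsible pushdown system of level $2$} is a tuple $\mathcal S=(Q,\Sigma,\Gamma,\Delta,q_0)$ with finite sets $Q$ of states and $\Gamma$ of labels. A transition $(q,\sigma,\gamma,q',\mathrm{op})\in\Delta$ gives a $\gamma$-edge from $(q,s)$ to $(q',\mathrm{op}(s))$ whenever the topmost symbol of $s$ is $\sigma$ and $\mathrm{op}(s)$ is defined. The \emph{configuration graph} $\mathfrak G$ consists of the configurations reachable from $(q_0,\bot_2)$. For regular $L\subseteq\Gamma^*$, the relation $\Reach_L$ contains the pairs of configurations joined by a path with label in $L$.

The alphabet $\Gamma$ contains a silent label $\varepsilon$. Let $M$ be the set of configurations reachable from $(q_0,\bot_2)$ by a path with label in $(\varepsilon^*(\Gamma\setminus\{\varepsilon\}))^*$. The \emph{$\varepsilon$-contraction} $\mathfrak G/\varepsilon$ has universe $M$ and the edge relations $\Reach_{\varepsilon^*\gamma}$ for $\gamma\ne\varepsilon$. It equals $\mathfrak G$ if there are no $\varepsilon$-transitions. Regular reachability in $\mathfrak G/\varepsilon$ is a special case of regular reachability in $\mathfrak G$. Thus the structure in Theorem~\ref{thm:main} has the form
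\begin{equation}\label{eq:M}
\mathfrak M=(M,\Reach_{L_1},\dots,\Reach_{L_n}),
\end{equation}
with all relations restricted to $M$.

\subsection{Automata, Games and Automatic Structures}

A relation on trees is \emph{automatic} if the convolutions of its tuples form a regular tree language. A structure is \emph{tree-automatic} if it is isomorphic to a structure whose universe is a regular set of trees and whose relations are automatic.

Parity games are played by Eve and Adam. A player who cannot move loses. Eve wins an infinite play if the largest priority seen infinitely often is even. We use the following classical facts, all of which are effective.

\begin{enumerate}
\item[(F1)] A set of finite trees is regular iff it is MSO-definable iff a deterministic bottom-up automaton recognises it \cite{tata}. Automatic relations are closed under first-order definitions, so tree-automatic structures have decidable first-order theories \cite{Blu99}.
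\item[(F2)] On labelled full trees $D^*$ with $D$ finite, MSO, nondeterministic parity automata and alternating parity automata are equally expressive, and emptiness is decidable \cite{Rab69,GTW02}. Consequently, the finite trees whose padding by $\Box$ has a given MSO property form a regular set.
\item[(F3)] On any transition system, a vertex $v$ satisfies a negation-free $\mu$-calculus formula $\varphi$ iff Eve wins the evaluation game from $(\varphi,v)$. This is a parity game on pairs of a subformula and a vertex, and its priorities depend only on the subformula. For a fixed set of priorities, Eve's winning region in a parity game is MSO-definable in the game graph \cite{AN01,GTW02,Wal02}.
\end{enumerate}

\section{Two-Variable Fixed Points are Tree-Automatic}\label{sec:main}

We first describe the presentation. We then derive Theorem~\ref{thm:main} from Proposition~\ref{prop:modal}, whose proof is postponed to Sections~\ref{sec:games} and~\ref{sec:modal}. The last two subsections contain the negative results.

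\subsection{Encoding of Level 2 Stacks in Trees}

We represent a stack by a shortest sequence of operations that builds it. This sequence is a nested word, and a nested word is a tree. Both steps are known. The first goes back to Carayol \cite{Car05} and, for collapsible stacks, underlies Kartzow's milestones \cite{Kar13} and Broadbent's rewriting systems \cite{Bro12b}. The second is a standard encoding, cf.\ \cite{AM09}. The result differs slightly from the encoding in \cite{Kar13}, because every operation gets a node of its own.

\begin{defi}
For $w\in W(B)$ we define $\node(w)\in\{0,1\}^*$. Set $\node(\lambda)=\lambda$. If $b$ is not a return, set $\node(wb)=\node(w)0$. If $b$ is a return, set $\node(wb)=\node(u)1$, where $u$ is the prefix of $w$ that ends with the last pending call of $w$. The tree $T_w$ has a special label $\star$ at the root, and the label $b$ at $\node(ub)$ for each $ub\le w$.
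\end{defi}

\begin{lem}\label{lem:tree}
Let $w\in W(B)$.
\begin{enumerate}
\item The nodes of the prefixes of $w$ form a tree domain, and they increase lexicographically with the length of the prefix.
\item A call of $w$ with node $d$ is pending iff $d\le\node(w)$ and $d1\not\le\node(w)$.
\item The trees $T_w$ form a regular set, on which the prefix order of words is automatic.
\end{enumerate}
\end{lem}

\begin{proof}
We prove (1) and (2) by induction on $w$. Appending a letter other than a return adds the left child of the last node, which preserves both claims. Now append a return, and let $d$ be the node of the last pending call. By (2), $\node(w)$ equals $d$ or lies in the subtree at $d0$. Hence $d1$ is larger than all nodes used so far. The new path leads to $d$ and then to $d1$. This removes exactly the call at $d$ from the set described in (2).

A tree with root label $\star$ has the form $T_w$ iff each other node arises from its lexicographic predecessor by the defining rule. By (2) this is an MSO condition. Finally, $u\le w$ iff $T_u$ is a lexicographically initial segment of $T_w$.
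\end{proof}

We call a relation on nested words and trees automatic if it becomes so when each word $w$ is replaced by $T_w$. We identify the prefixes of $w$ with the nodes of $T_w$. Then a relation between $u$, $w$ and a tree $t$ that implies $u\le w$ is automatic iff it is defined in $T_w\otimes t$ by an MSO formula with a free node variable for $u$.

Fix a system $\mathcal S$. Let $B_{\mathcal S}$ have the calls $A=(\Sigma\setminus\{\bot\})\times\{1,2\}$, one return $\po$, and the neutral letters $\{\cl\}\cup Q$. Read $a\in A$ as $\push_a$, read $\po$ as $\pop_1$, and read $\cl$ as $\clone_2$. A nested word $u$ over $A\cup\{\po,\cl\}$ can then be applied to $\bot_2$, and we call the resulting stack $\val(u)$. The word $u$ is \emph{reduced} if it contains
\begin{itemize}
\item no factor $a\po$ with $a\in A$, and
\item no factor $\po a$ such that $a$ has level $1$ and this $\po$ is matched with an occurrence of $a$.
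\end{itemize}

\begin{lem}\label{lem:ops}
The map $\val$ is a bijection from the reduced words onto the stacks. On reduced words, each stack operation either appends one letter or passes to a proper prefix, and it is an automatic relation.
\end{lem}

\begin{proof}
The topmost word of $\val(u)$ consists of $\bot$ and the letters created by the pending calls of $u$. The number of words exceeds the number of $\cl$'s by one. The first $k$ words form the value of the prefix before the $k$-th $\cl$. A call of level $2$ that is preceded by $k$ letters $\cl$ creates a letter with link $k$. Hence the operations act on a reduced word $u$ as follows.
\begin{enumerate}
\item $\clone_2$ appends $\cl$.
\item $\pop_1$ is defined iff there is a pending call. It deletes the last letter of $u$ if this is a call, and otherwise appends $\po$.
\item $\push_a$ deletes the last letter of $u$ if $a$ has level $1$ and this letter is a $\po$ matched with an occurrence of $a$. Otherwise it appends $a$.
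\item $\pop_2$ passes to the prefix before the last $\cl$, if there is one.
\item $\collapse$ is undefined if there is no pending call, and acts as $\pop_1$ if the last pending call has level $1$. If that call has level $2$, then $\collapse$ passes to the prefix before the last $\cl$ that precedes the call, if there is one.
\end{enumerate}
In each case the result is reduced, so every stack is the value of a reduced word. By Lemma~\ref{lem:tree}, reducedness and all five rules are MSO-definable in $T_u$.

For injectivity, let $u=u_1\cl u_2\cl\cdots\cl u_n$ be reduced, with no $\cl$ inside the $u_i$, and let $\val(u)=w_1:\dots:w_n$. Then $u_i=\po^{j_i}v_i$ with $v_i\in A^*$ and $j_1=0$. For $i>1$, the word $w_i$ arises from $w_{i-1}$ by removing $j_i$ letters and pushing $v_i$. If $j_i>0$ and $v_i\ne\lambda$, then the first letter pushed differs from the last letter removed. For level $1$ this holds because $u$ is reduced. For level $2$ it holds because the new link is $i-1$, while all links in $w_{i-1}$ are smaller. So the part of $w_{i-1}$ that is kept is $w_{i-1}\sqcap w_i$, and the stack determines all $j_i$ and $v_i$.
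\end{proof}

The \emph{code} of a configuration $(q,s)$ is the word $uq$, where $u$ is reduced and $\val(u)=s$. We identify configurations with their codes, and present the code $x$ by the tree $T_x$. Note that no code is a proper prefix of another code.

\subsection{Tree-Automaticity of the Expansions}

Let $\mathfrak M$ be as in \eqref{eq:M}, with relations $R_1,\dots,R_n$. For distinct $x,y\in M$, the \emph{type} $\tp(x,y)$ lists the truth values of all $R_i(x,y)$ and $R_i(y,x)$. \emph{Modal formulas} are given by
\[
\varphi::=\alpha\mid X\mid\neg\varphi\mid\varphi\vee\varphi\mid\dia{\tau}^{\ge k}\varphi\mid\mu X.\varphi ,
\]
where $\tau$ is a type, $1\le k\le\omega$, and $X$ is positive in the body of $\mu X$. A \emph{test} $\alpha=\alpha(v,\bar z)$ is an $\FOL$-formula with a distinguished variable $v$. Given values for the passive variables $\bar z$ and for the free set variables, $\varphi$ denotes a set $\sem\varphi\subseteq M$. A test denotes the set of its solutions $v$. The formula $\dia\tau^{\ge k}\varphi$ holds at $x$ if there are at least $k$ elements $y\in\sem\varphi\setminus\{x\}$ with $\tp(x,y)=\tau$. A modal formula is \emph{closed} if it has no free set variables.

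\begin{prop}\label{prop:modal}
The set $M$ and the relations $R_i$ are automatic. If $\varphi$ is a closed modal formula whose tests define automatic relations, then $x\in\sem\varphi$ is an automatic relation between $x$ and the passive variables of $\varphi$. Automata for all these relations can be computed.
\end{prop}

To apply the proposition, we bring clauses into modal form. The first step, the removal of binary fixed points, is known for two-variable logic without counting \cite{GKS05}.

\begin{lem}\label{lem:normal}
Every clause without free relation variables is effectively equivalent to a Boolean combination of atoms of kind \textup{(1)} and of statements $x\in\sem\varphi$ and $y\in\sem\varphi$ with closed modal formulas $\varphi$. Each test in these formulas is atomic or is a formula of kind \textup{(3)} from the clause.
\end{lem}

\begin{proof}
\emph{Step 1: binary fixed points.} Take an innermost binary fixed point $\lfp_{X,(x,y)}\psi$. After pushing negations inwards, $\psi$ is a positive Boolean combination of $X(x,y)$, $X(y,x)$, literals without $X$, and clauses $\chi_1,\dots,\chi_r$. Each $\chi_i$ is positive in $X$ and has at most one free active variable. Replacing $\chi_i$ by a new unary variable $U_i$ gives a quantifier-free clause $\psi_0(X,\bar U)$. The fixed point is the first component of the least solution of
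\[
X=\psi_0(X,\bar U),\qquad U_i=\chi_i(X)\quad(1\le i\le r).
\]
We eliminate $X$ first. For fixed $\bar U$, the values of $\psi_0$ at $(a,b)$ and $(b,a)$ depend on $X$ only through its values at these two pairs. So the least fixed point of $\psi_0$ is reached after two iterations. It is therefore defined by a quantifier-free clause $\gamma(\bar U)$ that is positive in $\bar U$. The original fixed point equals $\gamma(\bar U^*)$, where $\bar U^*$ is the least solution of the unary system $U_i=\chi_i(\gamma(\bar U))$. This replacement preserves the polarity of all other relation variables and removes one binary fixed point. We repeat it until none is left.

\emph{Step 2: unary fixed points.} We show by induction that each clause is equivalent to a positive Boolean combination of literals of kind (1) and statements $x\in\sem\varphi$ and $y\in\sem\varphi$, with the polarities of set variables preserved. Atoms, formulas of kind (3) and Boolean connectives are immediate. If only one active variable is free in a clause, then identifying $x$ and $y$ turns the combination into a single modal statement. This applies to the body of a unary fixed point, which therefore becomes $\mu X.\varphi$.

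It remains to treat $\exists^{\ge k}y\,\psi$, the case of $x$ being symmetric. Let $x\in\sem{\varphi_i}$, for $1\le i\le r$, be the statements about $x$ in the combination for $\psi$. For $I\subseteq\{1,\dots,r\}$, let $\psi_I$ be obtained by replacing the $i$-th statement by true if $i\in I$ and by false otherwise. By monotonicity,
\[
\exists^{\ge k}y\,\psi\;\equiv\;\bigvee_I\Big(\bigwedge_{i\in I}x\in\sem{\varphi_i}\;\wedge\;\exists^{\ge k}y\,\psi_I\Big).
\]
For $y\ne x$ with $\tp(x,y)=\tau$, the clause $\psi_I$ reduces to a statement $y\in\sem{\varphi_{I,\tau}}$. For $y=x$ it reduces to a statement $x\in\sem{\varphi_{I,=}}$. For finite $k$, take the disjunction over all ways of distributing $k$ witnesses among the types and the case $y=x$. Each disjunct is a conjunction of formulas $\dia\tau^{\ge k_\tau}\varphi_{I,\tau}$ and possibly $\varphi_{I,=}$. For $k=\omega$, take $\bigvee_\tau\dia\tau^{\ge\omega}\varphi_{I,\tau}$.
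\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction that every formula defines an automatic relation. Proposition~\ref{prop:modal} covers the universe and the atoms, and (F1) covers Boolean connectives and quantifiers. For a clause, apply Lemma~\ref{lem:normal}. The tests are automatic by the induction hypothesis, so Proposition~\ref{prop:modal} applies.
\end{proof}

\begin{rem}
The new relations are in general not first-order definable from regular reachability and unary predicates. With stacks $\bot b^ma^n$ one easily obtains an $\varepsilon$-contraction that consists of a root, edges leaving the root, and infinitely many disjoint infinite paths whose edges alternate in direction. Away from the root, directed paths have length at most one. So each $\Reach_L$ is first-order definable from the edges and unary predicates. By Gaifman locality, no finite set of unary predicates makes ``$x$ and $y$ lie on the same alternating path'' first-order definable. This relation is definable in $\FOL$.
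\end{rem}

\subsection{Fixed Points with Three Variables}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
We use the example of Hague et al.\ \cite{HMOS08} with the extra $\pop_2$ transition from \cite{Kar13}. The initial state is $0$, the symbol $*$ stands for any stack symbol, and the transitions are
\begin{gather*}
(0,*,\mathrm{Cl},1,\clone_2),\quad(1,*,\mathrm A,0,\push_{a,2}),\quad(1,*,\mathrm A',2,\push_{a,2}),\\
(2,a,\mathrm P,2,\pop_1),\quad(2,a,\mathrm{Co},0,\collapse),\quad(2,a,\mathrm P_2,0,\pop_2).
\end{gather*}
Put $w_n=\bot(a,2,1)\cdots(a,2,n)$ and
\[
h_n=(0,w_0:\dots:w_n),\qquad v_{i,j}=(2,w_0:\dots:w_{i+j}:w_{i+1}).
\]
The $\mathrm{Co}$-edges are the pairs $(v_{i,j},h_i)$, and the $\mathrm P_2$-edges are the pairs $(v_{i,j},h_{i+j})$. For $E\in\{\mathrm{Co},\mathrm P_2\}$ let
\begin{align*}
\mathrm{Same}_E(x,y)&:=\exists z\,(E(x,z)\wedge E(y,z)),\\
\mathrm{Next}_E(x,y)&:=\exists z\,\big(E(x,z)\wedge\exists x\,\big(E(y,x)\wedge\exists y\,(\mathrm{Cl}(z,y)\wedge\mathrm A(y,x))\big)\big).
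\end{align*}
Then $\mathrm{Next}_{\mathrm{Co}}\wedge\mathrm{Next}_{\mathrm P_2}$ defines the step from $v_{i,j}$ to $v_{i+1,j}$, and $\mathrm{Same}_{\mathrm{Co}}\wedge\mathrm{Next}_{\mathrm P_2}$ defines the step from $v_{i,j}$ to $v_{i,j+1}$. A coordinate is zero iff there is no predecessor under the corresponding step.

Fix a two-counter machine whose set $H\subseteq\N^2$ of halting inputs is undecidable \cite{Min67}. A simultaneous least fixed point with one set variable per instruction defines $\{v_{i,j}:(i,j)\in H\}$, using only $x$, $y$ and $z$. Each $v_{i,j}$ is first-order definable, effectively in $i$ and $j$. So the expansion by this set has an undecidable first-order theory.
\end{proof}

\subsection{Graphs of Level 3}

We first show that an automatic relation cannot have many elements of a given finite degree unless it has infinitely many. The proof counts the places where runs of an automaton can differ, in the tradition of the study of ambiguity \cite{Sei89}. We write $R(x)=\{y:(x,y)\in R\}$.

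\begin{lem}\label{lem:count}
For every automatic binary relation $R$ on trees there is a constant $c$ such that, for all $N\ge1$, the set $\{x:|R(x)|=N\}$ is infinite or has at most $c^N$ elements.
\end{lem}

\begin{proof}
Let $\mathcal A$ be a deterministic bottom-up automaton for $R$, with state set $Z$. We may assume that its state at a node of $x\otimes y$ tells whether the node belongs to $y$. We view $y$ as a run on $x$. A \emph{decoration} of a node $v$ of $x$ consists of
\begin{itemize}
\item the label of $y$ at $v$, possibly $\Box$,
\item the subtrees of $y$ at those children of $v$ that lie outside $x$, and
\item the states at $v$ and at those children of $v$ that lie in $x$.
\end{itemize}
These data must agree with the transition function of $\mathcal A$ and with prefix-closure of the domain of $y$. The possible decorations of $v$ depend only on its label and on which children it has in $x$. A \emph{run} assigns decorations to all nodes such that the states fit together. As $\mathcal A$ is deterministic, the accepting runs on $x$ are in bijection with $R(x)$.

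Let $|R(x)|=N$. For a node $v$, let $I(v)$ be the set of root states of runs on the subtree at $v$. Let $U(v)\subseteq I(v)$ be the set of states that accepting runs on $x$ have at $v$. A decoration of $v$ is \emph{useful} if some accepting run uses it. The node $v$ is \emph{ambiguous} if two useful decorations of $v$ have the same state at $v$.

\emph{There are at most $N$ ambiguous nodes.} For every $v$ and $q\in U(v)$, fix a useful decoration of $v$ with state $q$ as the default. For an ambiguous $v$, take an accepting run that does not use a default at $v$. Keep its decorations on the path from the root to $v$, and fill in all other nodes top-down with defaults. The result is an accepting run in which $v$ is the deepest node without a default. So distinct ambiguous nodes give distinct accepting runs.

For nodes $v<v'$, consider the context $P$ formed by the subtree at $v$ without the subtree at $v'$. Call $P$ \emph{pumpable} if it has no ambiguous node, $I(v)=I(v')$ and $U(v)=U(v')$.

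\emph{If there is no pumpable context, then $x$ has $O(N)$ nodes.} Let $K=4^{|Z|}$, and call a node \emph{dirty} if its subtree contains an ambiguous node. A subtree without ambiguous nodes has no path of more than $K$ nodes, so it has fewer than $2^K$ nodes. At most $2N$ dirty nodes are ambiguous or have two dirty children. The other dirty nodes form at most $2N$ paths, and each of these has at most $K$ nodes. Thus there are at most $2N(K+1)$ dirty nodes, and the claim follows.

\emph{If there is a pumpable context $P$, then infinitely many trees $x'$ satisfy $|R(x')|=N$.} Write $I=I(v)$ and $U=U(v)$. A partial run on $P$ with a state $q\in U$ at the top and a state from $I$ at the hole extends to an accepting run on $x$, so it uses only useful decorations. Since no node of $P$ is ambiguous, there is exactly one such partial run for each $q\in U$. Let $h(q)\in U$ be its state at the hole. As $U(v')=U$, the map $h$ is onto, hence a permutation of $U$.

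Let $x_m$ be $x$ with $P$ repeated $m$ times. Since $I(v)=I(v')$, the set of root states of runs is $I$ at the top of every copy. So an accepting run on $x_m$ has a state $q\in U$ at $v$, and $q$ determines the run on all copies of $P$. Let $o(q)$ count the accepting partial runs outside the subtree at $v$ that have $q$ at $v$. Let $r(q)$ count the runs on the subtree of $x$ at $v'$ with root state $q$. Then
\[
|R(x_m)|=\sum_{q\in U}o(q)\,r(h^m(q)).
\]
This equals $N$ for each of the infinitely many $m$ with $h^m=h$.

Hence, if $\{x:|R(x)|=N\}$ is finite, all its trees have $O(N)$ nodes. There are only $2^{O(N)}$ such trees.
\end{proof}

A stack of level $3$ without links is a nonempty sequence of level $2$ stacks whose letters all have level $1$. Initially it consists of $\bot_2$ alone. The level $2$ operations act on the last stack of the sequence, and $\clone_3$ duplicates that stack. We do not need $\pop_3$.

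\begin{proof}[Proof of Theorem~\ref{thm:levelthree}]
Take the stack alphabet $\{\bot,a\}$, the initial state $0$, and the following transitions, written as (state, topmost symbol, new state, operation):
\begin{align*}
&(0,*,0,\push_{a,1}),\quad(0,*,1,\clone_2),\\
&(1,a,2,\clone_2),\quad(2,a,2,\pop_1),\quad(2,*,3,\clone_3),\quad(3,*,4,\pop_2),\quad(4,a,1,\pop_1),\\
&(1,\bot,5,\pop_2),\quad(5,*,6,\clone_2),\quad(6,a,6,\pop_1),\quad(6,*,7,\pop_2).
\end{align*}
Each of them has its own label, and $e$ is the label of the last one.

Let $w_n=\bot a^n$. The first line produces $w_n:w_n$ for some $n\ge0$. One pass through the second line starts with a last stack $w_n:w_j$, where $j\ge1$. It leaves behind a stack $w_n:w_j:w_i$ for some $0\le i\le j$ and continues with $w_n:w_{j-1}$. So the stacks reachable in state $5$, and also those reachable in state $7$, are the sequences
\[
[w_n:w_n:w_{i_n}]\;[w_n:w_{n-1}:w_{i_{n-1}}]\;\cdots\;[w_n:w_1:w_{i_1}]\;[w_n]\qquad(0\le i_j\le j).
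\]
For each $n$ there are $(n+1)!$ of them. In state $7$, such a configuration has exactly $n+1$ incoming $e$-edges. They come from the configurations in state $6$ whose last stack is $w_n:w_i$ with $0\le i\le n$.

Thus, for every $N\ge1$, exactly $N!$ vertices have exactly $N$ incoming $e$-edges. In a tree-automatic presentation, the converse of the $e$-edge relation would contradict Lemma~\ref{lem:count}.
\end{proof}

\section{Decomposition of Plays}\label{sec:games}

This section contains the technical core of the paper. We introduce a fixed-point calculus on nested words. Its formulas can append a letter, or go back to prefixes selected by an MSO formula. All MSO formulas have access to a tree $t$, which will later hold the values of the passive variables.

We show in two steps that the calculus defines only automatic relations. First we cut the plays of its evaluation game into excursions, which removes all backward moves. Then we discard the part of a word that lies off the path to its last node. What remains is a game that is MSO-definable in a tree built from $t$.

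The first step adapts Walukiewicz's reduction for pushdown games \cite{Wal01}, which was extended to links in \cite{KNUW05,HMOS08,BCHMOS}. What we add are the backward moves to MSO-definable sets of prefixes and the uniformity in $t$. The latter is in the spirit of the transfer theorem of Salvati and Walukiewicz \cite{SW13}.

\subsection{A Calculus on Prefixes}

Fix a nested alphabet $B$ and write $W=W(B)$.

\begin{defi}
The formulas of the \emph{prefix calculus} are given by
\[
\varphi::=X\mid\neg\varphi\mid\varphi\vee\varphi\mid\dia b\varphi\mid\theta(\varphi_1,\dots,\varphi_k)\mid\mu X.\varphi ,
\]
where $b\in B$, $k\ge0$, $\theta(S_1,\dots,S_k)$ is an MSO formula, and $X$ is positive in the body of $\mu X$. Given a tree $t$ and values of the free variables, $\varphi$ denotes a set $\sem\varphi_t\subseteq W$. The two modal rules are as follows.
\begin{itemize}
\item $w\in\sem{\dia b\varphi}_t$ iff $wb\in\sem\varphi_t$.
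\item $w\in\sem{\theta(\varphi_1,\dots,\varphi_k)}_t$ iff there are sets $S_i\subseteq\sem{\varphi_i}_t$ of proper prefixes of $w$ such that $T_w\otimes t\models\theta(S_1,\dots,S_k)$.
\end{itemize}
\end{defi}

The case $k=0$ provides every automatic relation between $w$ and $t$ as a \emph{test}. We use $\wedge$ and $\nu$ as abbreviations.

\begin{prop}\label{prop:calculus}
For every closed formula $\varphi$ of the prefix calculus, $\{(w,t):w\in\sem\varphi_t\}$ is automatic, and an automaton for it can be computed.
\end{prop}

It suffices to show that $\{t:\lambda\in\sem\varphi_t\}$ is regular for every closed $\varphi$. Indeed, $x\in\sem\varphi_t$ holds iff $\lambda$ satisfies
\[
\mu Y.\;\big((w=x)\wedge\varphi\big)\vee\bigvee_{b\in B}\dia bY
\]
for the tree $T_x\otimes t$. Here $w=x$ is the test comparing the current word with $x$, and the MSO formulas in $\varphi$ are made to ignore $T_x$.

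Next we remove negations, at the price of $\wedge$ and $\nu$. The formula $\neg\dia b\psi$ is equivalent to $(wb\notin W)\vee\dia b\neg\psi$. The formula $\neg\theta(\psi_1,\dots,\psi_k)$ is equivalent to $\theta^d(\neg\psi_1,\dots,\neg\psi_k)$. Here $\theta^d(\bar S)$ says that every tuple $\bar S'$ of sets of proper prefixes that satisfies $\theta$ has $S_i'\cap S_i\ne\emptyset$ for some $i$.

The construct $\theta(\bar\psi)$ is an ordinary modal formula of the form $\Diamond\bigwedge_i\Box_i\psi_i$ if we add a vertex for each pair $(w,\bar S)$ that satisfies $\theta$. So by (F3), $\lambda\in\sem\varphi_t$ iff Eve wins the following parity game $\mathcal G_t$ from $(p_0,\lambda)$. Its positions are pairs $(p,w)\in P\times W$, where the finite set $P$ of \emph{states} consists of the subformulas and $p_0=\varphi$. The priority of $(p,w)$ is a number $\Omega(p)$ in a finite set $C\subseteq\N$ that contains $0$. There are three kinds of states.
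\begin{itemize}
\item At a \emph{choice state}, its owner moves to $(p',w)$ for some $p'$ from a set that depends only on $p$.
\item An \emph{append state} comes with $b\in B$ and $p'\in P$. Eve loses if $wb\notin W$. Otherwise the play moves to $(p',wb)$.
\item A \emph{back state} comes with $\theta$ and $p_1,\dots,p_k\in P$. Eve picks sets $\bar S$ of proper prefixes of $w$ with $T_w\otimes t\models\theta(\bar S)$. Adam picks $i$ and $u\in S_i$, and the play moves to $(p_i,u)$.
\end{itemize}
Here and below, intermediate positions have priority $0$ unless stated otherwise.

\subsection{Removing Backward Moves}

Suppose that a play is at an append state with word $w$ and letter $b$. An \emph{$(r,m)$-excursion} from there is a finite continuation with the following properties. Its first move leads to the word $wb$. It stays on extensions of $wb$ until its last move, which leads to $(r,w)$. The largest priority from the position reached by the first move up to, but not including, the last position is $m$.

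In the game $\mathcal H_t$, Eve announces with each new letter which excursions she is prepared to allow. Let $B'=B\times C\times2^{P\times C}$, where a letter is a call, a return or neutral according to its first component. The main positions of $\mathcal H_t$ are the triples $(p,g,z)\in P\times C\times W(B')$, and $(p,g,z)$ has priority $\Omega(p)$. For $z=(b_1,g_1,R_1)\cdots(b_n,g_n,R_n)$ we put
\[
w(z)=b_1\cdots b_n,\qquad m_j(g,z)=\max(g_{j+1},\dots,g_n,g)\quad(1\le j\le n).
\]
The game starts at $(p_0,\Omega(p_0),\lambda)$. A \emph{round} from $(p,g,z)$ is played as follows.
\begin{itemize}
\item At a choice state, the owner picks $p'$ as in $\mathcal G_t$. The play moves to $(p',\max(g,\Omega(p')),z)$.
\item At an append state with data $(b,p')$, Eve loses if $w(z)b\notin W$. Otherwise she \emph{claims} a set $R\subseteq P\times C$. Adam may \emph{enter}, which leads to $(p',\Omega(p'),z(b,g,R))$. Or he may \emph{skip} with some $(r,m)\in R$, which leads through a position of priority $m$ to $(r,\max(g,m,\Omega(r)),z)$.
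\item At a back state the play ends. Eve wins iff there are sets $\bar S$ of proper prefixes of $w(z)$ with $T_{w(z)}\otimes t\models\theta(\bar S)$ such that
\begin{equation}\label{eq:end}
\big(p_i,m_{|u|+1}(g,z)\big)\in R_{|u|+1}\qquad\text{for all $i$ and all $u\in S_i$.}
\end{equation}
\end{itemize}

\begin{lem}\label{lem:forward}
Eve wins $\mathcal G_t$ from $(p_0,\lambda)$ iff she wins $\mathcal H_t$.
\end{lem}

\begin{proof}
We say that a play $\pi$ of $\mathcal G_t$ \emph{matches} a play $\eta$ of $\mathcal H_t$ if the moves of $\pi$ are cut into consecutive blocks, one for each round of $\eta$, as follows. The block of a choice round or an entering round is the corresponding single move. The block of a round that skips with $(r,m)$ is an $(r,m)$-excursion.

A block and its round visit the same largest priority. So matching infinite plays have the same winner. If finite plays match and $\eta$ ends in $(p,g,z)$, then $\pi$ ends in $(p,w(z))$. Moreover, an induction on the number of rounds gives the following.
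\begin{itemize}
\item[$(*)$] From the position at which the $j$-th letter of $z$ was entered, $\pi$ stays on extensions of $b_1\cdots b_j$, and the largest priority on this part of $\pi$ is $m_j(g,z)$.
\end{itemize}

Suppose that $\sigma$ is a winning strategy for Eve in $\mathcal G_t$. While playing $\mathcal H_t$, she maintains a matching play $\pi$ consistent with $\sigma$. She follows $\sigma$ at her choice states and copies Adam's moves at his. At an append state the letter can be appended, because $\sigma$ is winning. She claims the set of all $(r,m)$ such that some $(r,m)$-excursion continues $\pi$ consistently with $\sigma$. If Adam enters, she extends $\pi$ by one move. If he skips, she extends $\pi$ by a witnessing excursion.

At a back state, $\sigma$ provides sets $\bar S$. Let $u\in S_i$ and $j=|u|+1$. Consider the part of $\pi$ that begins with the entering of the $j$-th letter, followed by the move to $(p_i,u)$. By $(*)$ this is a $(p_i,m_j(g,z))$-excursion, and it is consistent with $\sigma$. So \eqref{eq:end} holds by the choice of $R_j$, and Eve wins. If the play of $\mathcal H_t$ is infinite, it is matched by an infinite play consistent with $\sigma$, and Eve wins again.

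Conversely, let $\sigma'$ be a winning strategy for Eve in $\mathcal H_t$. While a play $\pi$ of $\mathcal G_t$ is being played, she maintains a play $\eta$ that is consistent with $\sigma'$ and matched by $\pi$. Choice states are copied as before. At an append state, she lets $\sigma'$ make its claim and lets Adam enter.

At a back state, the last position of $\eta$ is won by Eve, so she can play sets $\bar S$ that satisfy \eqref{eq:end}. Suppose that Adam answers with $u\in S_i$, and let $j=|u|+1$. By $(*)$, the part of $\pi$ that begins with the entering of the $j$-th letter is now a $(p_i,m_j(g,z))$-excursion, and this pair lies in $R_j$. Eve cuts $\eta$ just after the claim $R_j$ and lets Adam skip with this pair. The new $\eta$ is again consistent with $\sigma'$ and matched by $\pi$. In particular, Eve is never stuck.

Now let $\pi$ be infinite. Each step either adds a round to $\eta$, or turns an entering round into a skipping round and deletes all later rounds. Once the first $l-1$ rounds have stopped changing, the $l$-th round is created and changes at most once. By induction, every round and its block are eventually constant. The limit is an infinite play that is consistent with $\sigma'$ and matched by $\pi$. Hence Eve wins $\pi$.
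\end{proof}

\subsection{Computing the Winner}

In $\mathcal H_t$ the word $z$ only grows. So a subtree of $T_z$ to the left of the path to the last node never changes again, and one automaton state can stand in for it.

\begin{lem}\label{lem:regular}
The set of trees $t$ for which Eve wins $\mathcal H_t$ is effectively regular.
\end{lem}

\begin{proof}
Write all positions of $\mathcal H_t$, including the intermediate ones, as pairs $(s,z)$ with $s$ from a finite set $S$. Whether Eve wins at a final position $(s,z)$ is an MSO property of $T_z\otimes t$. Indeed, $T_z$ has the same domain as $T_{w(z)}$, the set $R_{|u|+1}$ is stored at the lexicographic successor of $\node(u)$, and $m_j(g,z)$ is the maximum of $g$ and of values stored at later nodes. By (F1) there is a deterministic bottom-up automaton $\mathcal A$, with state set $Z$, whose state at the root of $T_z\otimes t$ determines these properties for all $s$.

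Let $D$ consist of the letters of $B'$ that are not returns and of the pairs $(b,q)$ with $b\in B'$ a return and $q\in Z$. Let $\dir\colon D^*\to\{0,1\}^*$ be the morphism that maps the former to $0$ and the latter to $1$. The \emph{summary} $\sm_t(z)\in D^*$ lists the labels on the path to $\node(z)$ in $T_z$, without the root. A return at a node $d1$ is paired with the state of $\mathcal A$ at $d0$ in $T_z\otimes t$. Note that $\dir(\sm_t(z))=\node(z)$.

For $d\in\{0,1\}^*$, let $e_t(d)$ be the state that $\mathcal A$ computes on the subtree of $t$ at $d$ when the first component is $\Box$ everywhere. For $d$ outside $t$ this is the initial state, and we put $t(d)=\Box$. Define labellings of the full trees $\{0,1\}^*$ and $D^*$ by
\[
\ell_t(d)=\big(t(d),e_t(d0),e_t(d1)\big),\qquad\mathcal T_t(\xi)=\ell_t(\dir(\xi)).
\]

Consider a node that lies off the path to $\node(z)$ but whose parent lies on it. If it is the left sibling of a node on the path, then its state is recorded in the summary. Otherwise it is lexicographically larger than $\node(z)$. Its subtree then contains no node of $T_z$, and its state is given by $e_t$. Thus the states of $\mathcal A$ along the path can be computed bottom-up from the letters of $\xi=\sm_t(z)$ and the labels of the prefixes of $\xi$ in $\mathcal T_t$. They are therefore MSO-definable from $\xi$ in $\mathcal T_t$, by formulas that do not depend on $t$. In particular, this holds for the winner at a final position.

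The effect of appending a letter $b\in B'$ is definable in the same sense. If $b$ is not a return, the new summary is $\xi b$. Let $b$ be a return. By Lemma~\ref{lem:tree}(2), the pending calls of $z$ correspond to the calls in $\xi$ that are not immediately followed by a return. If there is none, $b$ cannot be appended. Otherwise let $\xi'$ be the prefix of $\xi$ that ends with the last of them. The new summary is $\xi'(b,q)$, where $q$ is the state of $\mathcal A$ at $\dir(\xi')0$. This state is one of the states along the path if $\xi'\ne\xi$, and it is given by $e_t$ if $\xi'=\xi$.

We obtain a parity game on $S\times D^*$ that is MSO-definable in $\mathcal T_t$, independently of $t$. The map $(s,z)\mapsto(s,\sm_t(z))$ preserves owners, priorities and the winners at final positions. It also maps the successors of a position onto the successors of its image. So the two games have the same winner. By (F3) and (F2), there is a nondeterministic parity automaton $\mathcal B$ that accepts $\mathcal T_t$ iff Eve wins $\mathcal H_t$.

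Turn $\mathcal B$ into an alternating automaton on binary trees: whenever $\mathcal B$ sends a state to the child $\delta\in D$, send it to the child $\dir(\delta)$. This automaton accepts $\ell_t$ iff $\mathcal B$ accepts $\mathcal T_t$, because $\dir$ induces a bisimulation between the two acceptance games. Finally, $\ell_t$ is MSO-definable in the padding of $t$. So the lemma follows from (F2).
\end{proof}

Lemmas~\ref{lem:forward} and~\ref{lem:regular} prove Proposition~\ref{prop:calculus}.

\section{Regularity of the Modal Formulas}\label{sec:modal}

We now prove Proposition~\ref{prop:modal}. The key observation is that every path from $x$ to $y$ passes through the word $x\sqcap y$. Therefore the type of $(x,y)$ depends on only finitely much information about $x$ and about $y$, each taken relative to $x\sqcap y$. A modal step from $x$ to $y$ can then be made in two parts: go back to $x\sqcap y$, and build $y$ letter by letter. Throughout, $B=B_{\mathcal S}$ and $W=W(B)$.

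\subsection{Splitting the Reachability Relations}

\begin{lem}\label{lem:split}
Each $\Reach_L$ is automatic, and so is $M$. Moreover, there are a finite set $F$, a function $f(u,x)\in F$ defined for codes $x$ and proper prefixes $u$ of $x$, and a map $h$ from $F\times F$ to types with the following properties. Each relation $f(u,x)=i$ is automatic, and for distinct $x,y\in M$ with $u=x\sqcap y$,
\[
\tp(x,y)=h\big(f(u,x),f(u,y)\big).
\]
\end{lem}

\begin{proof}
Let $L$ be recognised by a finite automaton with state set $Q_L$ and initial state $n_0$. Put $K=(Q\times Q_L)\cup\{\mathrm{in},\mathrm{out}\}$. We define a graph on $K\times W$ with the following edges, where $u$ and $u'$ range over reduced words:
\begin{itemize}
\item $(\mathrm{in},uq)\to((q,n_0),u)$ for $q\in Q$;
\item $((q,n),u)\to((q',n'),u')$ if, for some $\gamma$, the system has a $\gamma$-edge from $(q,\val(u))$ to $(q',\val(u'))$ and the automaton has a $\gamma$-transition from $n$ to $n'$;
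\item $((q,n),u)\to(\mathrm{out},uq)$ if $n$ is final.
\end{itemize}
By Lemma~\ref{lem:ops}, each edge appends one letter or passes to a proper prefix, and the edges between two given elements of $K$ form an automatic relation.

Let $\Path_{r,r'}(w,w')$ say that there is a path from $(r,w)$ to $(r',w')$. Fix $r'$ and take $t=T_{w'}$. The sets $\{w:\Path_{r,r'}(w,w')\}$, for $r\in K$, form the least solution of
\[
Y_r=(r=r'\wedge w=w')\;\vee\bigvee_{s\in K,\,b\in B}\big(\alpha_{r,s,b}\wedge\dia bY_s\big)\;\vee\bigvee_{s\in K}\theta_{r,s}(Y_s).
\]
Here the test $\alpha_{r,s,b}$ says that $(r,w)\to(s,wb)$, and $\theta_{r,s}(S)$ says that $(r,w)\to(s,u)$ for some $u\in S$. By Proposition~\ref{prop:calculus}, all relations $\Path_{r,r'}$ are automatic. In particular, $\Reach_L=\Path_{\mathrm{in},\mathrm{out}}$ is automatic. So is $M$, which is obtained from such a relation by fixing the first argument.

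Now let $x\ne y$ be codes and $u=x\sqcap y$. Then $ub\le y$ and $ub\not\le x$ for some letter $b$. On a path from $(\mathrm{in},x)$ to $(\mathrm{out},y)$, take the first vertex whose word begins with $ub$. It must be reached by appending a letter, so the preceding word is $u$. Hence
\[
\Reach_L(x,y)\iff\bigvee_{r\in K}\big(\Path_{\mathrm{in},r}(x,u)\wedge\Path_{r,\mathrm{out}}(u,y)\big).
\]
Let $f(u,x)$ list the truth values of $\Path_{\mathrm{in},r}(x,u)$ and $\Path_{r,\mathrm{out}}(u,x)$, for all languages $L_1,\dots,L_n$ and all $r$. The displayed equivalence, applied to $(x,y)$ and to $(y,x)$, defines $h$.
\end{proof}

\subsection{Translation into the Prefix Calculus}

While we build $y$ from $x\sqcap y$, we must remember where we started. We do this by marking the first new letter. Let $\hat B$ consist of $B$ and a marked copy $\hat b$ of each $b\in B$, of the same kind as $b$. For $w\in W(\hat B)$, let $w^\circ$ be $w$ with all marks erased. The tree $T_{w^\circ}$ is a relabelling of $T_w$, so automatic properties of $w^\circ$ are automatic properties of $w$. For $Y\subseteq M$, put $\hat Y=\{w\in W(\hat B):w^\circ\in Y\}$. Let $t$ be the convolution of the trees that present the values of the passive variables, or a fixed tree if there are none.

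\begin{lem}\label{lem:translate}
For every modal formula $\varphi$ whose tests are automatic, one can compute a formula $\hat\varphi$ of the prefix calculus over $\hat B$ with the following property. If each set variable that has the value $Y$ in $\varphi$ is given the value $\hat Y$ in $\hat\varphi$, then
\[
\sem{\hat\varphi}_t=\{w:w^\circ\in\sem\varphi\}.
\]
The translation preserves the polarity of every set variable.
\end{lem}

\begin{proof}
We use induction on $\varphi$. Tests become tests, and variables and disjunctions are kept. The formula $\neg\varphi$ becomes $(w^\circ\in M)\wedge\neg\hat\varphi$. The formula $\mu X.\varphi$ becomes $\mu X.\hat\varphi$. This is correct because $Y\mapsto\hat Y$ commutes with arbitrary unions, so the transfinite approximations of the two fixed points correspond.

It remains to translate $\dia\tau^{\ge k}\varphi$. For $i\in F$, let $Z_i$ be the conjunction of $\hat\varphi$ with the following test on $w$: the word $w^\circ$ is a code, $w$ contains a marked letter, and the prefix $u$ before the last marked letter satisfies $h(i,f(u^\circ,w^\circ))=\tau$. Let $n_i(w)$ be the number of unmarked words $v\in B^*$ with $wv\in\sem{Z_i}_t$. For every $u\in W(\hat B)$ and $b\in B$ we then have
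\begin{equation}\label{eq:n}
n_i(u\hat b)=\big|\{y\in\sem\varphi: u^\circ b\le y\text{ and }h(i,f(u^\circ,y))=\tau\}\big|.
\end{equation}
Older marks in $u$ do no harm, since only the last mark is inspected.

We claim that the sets $\{w:n_i(w)\ge l\}$ are defined by the formulas
\begin{align*}
N_{i,1}&=\mu Y.\;Z_i\vee\bigvee_{b\in B}\dia bY,\\
N_{i,l}&=\mu Y.\;\bigvee_{b\in B}\dia bY\;\vee\bigvee_{(l_b)}\;\bigwedge_{b:\,l_b>0}\dia bN_{i,l_b}\qquad(2\le l<\omega),\\
N_{i,\omega}&=\nu Y.\;N_{i,1}\wedge\bigvee_{b\in B}\dia bY .
\end{align*}
In the second line, $(l_b)_{b\in B}$ ranges over the tuples of natural numbers smaller than $l$ whose sum is $l$. The case $l=1$ is clear. For finite $l\ge2$, recall that no code is a proper prefix of another. So $l$ distinct witnesses $v$ share a common prefix and then split into at least two groups according to their next letter. Conversely, witnesses found below different letters are distinct. For $l=\omega$, K\"onig's lemma shows that there are infinitely many witnesses iff there is an infinite sequence of letters each of whose prefixes extends to a witness.

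Now let $w^\circ=x\in M$. Classify the elements $y\in M\setminus\{x\}$ by the prefix $u$ of $w$ with $u^\circ=x\sqcap y$ and by the letter $b$ that follows $u^\circ$ in $y$. The pairs $(u,b)$ that can arise have $u$ a proper prefix of $w$ and $u^\circ b\not\le x$. Call all pairs with these two properties \emph{exits} of $w$. The class of an exit $(u,b)$ consists of all $y\in M$ with $u^\circ b\le y$. By Lemma~\ref{lem:split} and \eqref{eq:n}, this class contains exactly $n_{f(u^\circ,x)}(u\hat b)$ elements $y\in\sem\varphi$ with $\tp(x,y)=\tau$.

For finite $k$, it follows that $x$ satisfies $\dia\tau^{\ge k}\varphi$ iff there are distinct exits $(u_1,b_1),\dots,(u_r,b_r)$ and positive numbers $l_1+\dots+l_r=k$ such that
\[
u_j\in\sem{\dia{\hat b_j}N_{i_j,l_j}}_t,\quad\text{where }i_j=f(u_j^\circ,x),\qquad\text{for }1\le j\le r.
\]
Since $w$ has only finitely many exits, the same holds for $k=\omega$ with $r=1$ and $l_1=\omega$. Together with $w^\circ\in M$, this is a monotone MSO condition on the sets of proper prefixes of $w$ that satisfy the finitely many formulas $\dia{\hat b}N_{i,l}$ involved. So it is a formula $\theta(\dots)$ of the prefix calculus, and $\hat\varphi$ occurs only positively in it.
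\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:modal}]
The first claim is part of Lemma~\ref{lem:split}. For a closed modal formula $\varphi$, Lemma~\ref{lem:translate} and Proposition~\ref{prop:calculus} show that $w^\circ\in\sem\varphi$ is an automatic relation between $w$ and $t$. Restrict it to unmarked words $w$ and to trees $t$ that are convolutions of presentations of elements of $M$. All steps are effective.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

One tree-automatic presentation of a level $2$ collapsible pushdown graph accommodates all relations definable by two-variable fixed points with counting, arbitrary parameters and first-order quantification. Directed regular reachability and $\mu$-calculus predicates are special cases. The result is sharp in the number of variables and in the level: it fails for three variables, and at level $3$ even the plain configuration graph of a system without collapse need not be tree-automatic.

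We have not tried to optimise the size of the automata. Model-checking is nonelementary already for first-order logic on a fixed graph of level $2$ \cite{Kar13}. We leave open the exact complexity of evaluating a single clause whose formulas of kind (3) are atomic.

\end{document}
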